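\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}

\title{Generalized Dirichlet Integrals without Tameness Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the unit ball of the form $\sum_j\lVert X_jf\rVert_{L^2}^2+\lVert f\rVert_{L^2}^2$, associated with vector fields on a compact manifold, is precompact in $L^2$. For smooth o-minimal vector fields satisfying a generic H\"ormander condition, Dall'Ara proved that characteristic submanifolds are the only obstruction. We characterize precompactness for all smooth vector fields satisfying the H\"ormander condition almost everywhere: the only obstruction is a singular measure of finite energy. With no assumption on commutators, we prove precompactness whenever the characteristic points of every submanifold of positive codimension form a null subset of it. We also show that the criterion by characteristic submanifolds holds for all smooth vector fields on surfaces and for all o-minimal Lipschitz vector fields. Examples in every dimension $n\geq3$ show that, in our characterization, measures cannot be replaced by submanifolds, nor ``almost everywhere'' by ``on a dense set''.
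\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider real vector fields $X_1,\ldots,X_r$ on a closed $n$-dimensional manifold $M$ carrying a smooth volume form $dm$. The fields are smooth unless we say otherwise. Let $D$ be the space of real functions $f\in L^2(M)$ whose distributional derivatives $X_jf$ are all square-integrable, and put
\[
\E(f)=\sum_{j=1}^r\int_M|X_jf|^2\,dm,\qquad \B=\{f\in D\colon\,\E(f)+\lVert f\rVert_{L^2}^2\leq1\}.
\]
Following Dall'Ara \cite{dallara}, we ask: \emph{which vector fields have a Dirichlet energy ball $\B$ that is precompact in $L^2(M)$?}

By H\"ormander's theorem \cite{hormander}, precompactness holds if the fields and their iterated commutators span every tangent space. The closed set $Z$ where they fail to do so is the \emph{degeneration locus}. The best general results we know of for nonempty $Z$ are those of \cite{dallara}. Theorem 3 there gives precompactness if $Z$ can be emptied by removing noncharacteristic points finitely many times. Theorem 4 there concerns smooth fields that are definable in an o-minimal structure and whose commutators of some bounded length span on a dense set. For these, $\B$ is precompact exactly when there is no characteristic submanifold. Note that these hypotheses force $m(Z)=0$.

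The paper is organized as follows. Section \ref{sec:measures} states the main result, Theorem \ref{thm:main}, which characterizes precompactness under the single hypothesis $m(Z)=0$. In Section \ref{sec:geometric} we give a geometric sufficient condition for arbitrary smooth fields (Theorem \ref{thm:geometric}), strictly weaker than that of \cite[Theorem 3]{dallara}. It settles the question completely on surfaces. We also state there the examples showing that Theorem \ref{thm:main} is sharp (Theorem \ref{thm:examples}). In Section \ref{sec:tame} we remove the hypothesis on commutators from the o-minimal characterization and lower the regularity to Lipschitz (Theorem \ref{thm:tame}). The proofs occupy Sections \ref{sec:proof_main}--\ref{sec:proof_examples} and Appendix \ref{sec:weierstrass}. Appendix \ref{sec:hypo} deduces global hypoellipticity.

Several ideas come from earlier work. Defect measures are a standard tool (see, e.g., \cite{gerard}). Raising the rank of a composition of flows one step at a time is the method of the orbit theorem \cite{sussmann}, and the regularizing effect of averaging over such compositions is familiar from \cite{cnsw}. Lemma \ref{lem:defect}(b) is a variant of the flow argument of \cite[Lemma 5]{dallara}. Condition (4) of Theorem \ref{thm:main} is modelled on the properties $(P)$ and $(\widetilde P)$ of Catlin \cite{catlin} and McNeal \cite{mcneal}, and its dual formulation on the work of Sibony \cite{sibony}. Our first example adapts that of Matheos \cite{matheos}. The second is a noncommutative version of the Aharonov--Bohm construction of Christ and Fu \cite{christ_fu}.

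\section{Characteristic measures and the main theorem}\label{sec:measures}

We begin with some terminology from \cite{dallara}. Submanifolds are nonempty and embedded, but need not be closed. Dimension zero is allowed, and surface measure then means counting measure.

\begin{dfn}
For $E\subseteq M$, let $\ch(E)$ be the set of $p\in E$ such that $X_ju(p)=0$ for all $j$ and all $u\in C^1(M)$ vanishing on $E$. A characteristic submanifold is a $C^1$ submanifold $N$ of positive codimension with $\ch(N)=N$.
\end{dfn}

For a submanifold $N$, the set $\ch(N)$ consists of the points where all the $X_j$ are tangent to $N$. Outside the tame setting we need a more flexible kind of obstruction.

\begin{dfn}
A finite positive Borel measure $\mu$ on $M$ has finite energy if there is a constant $C$ such that
\begin{equation}\label{eq:finite_energy}
\Big|\int X_j\varphi\,d\mu\Big|\leq C\lVert\varphi\rVert_{L^2(\mu)}\qquad\forall\varphi\in C^\infty(M),\ \forall j.
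\end{equation}
A characteristic measure is a nonzero measure of finite energy that is singular with respect to $m$.
\end{dfn}

Condition \eqref{eq:finite_energy} is the classical requirement that $\mu$ have a square-integrable logarithmic derivative along each $X_j$ (see \cite{bogachev}). Integrating by parts, one sees that $f^2m$ has finite energy for every $f\in D$. Likewise, if $N$ is a smooth characteristic submanifold with surface measure $\sigma$, and $0\neq\zeta\in C_c^\infty(N)$, then $\zeta^2\sigma$ is a characteristic measure. The next proposition thus extends the Weierstrass counterexample \cite[Proposition 1]{dallara}. It is proved in Appendix \ref{sec:weierstrass}.

\begin{prp}[Weierstrass counterexample for measures]\label{prp:weierstrass}
Let the $X_j$ be Lipschitz. If there is a characteristic measure or a characteristic submanifold, then $\B$ is not precompact.
\end{prp}

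Our main theorem provides a converse.

\begin{thm}[Characterization of precompactness in the smooth setting]\label{thm:main}
Let $X_1,\ldots,X_r$ be smooth vector fields with $m(Z)=0$. The following are equivalent:
\begin{enumerate}
\item $\B$ is precompact in $L^2(M)$;
\item there is no characteristic measure;
\item no probability measure of finite energy is supported in $Z$;
\item for every $T>0$ there are $\varphi_1,\ldots,\varphi_r\in C^\infty(M)$ such that
\[
\sum_{j=1}^r\left(X_j\varphi_j-\varphi_j^2\right)>T\quad\text{on }Z.
\]
\end{enumerate}
The implications $(4)\Leftrightarrow(3)\Rightarrow(1)\Rightarrow(2)$ hold with no assumption on $Z$.
\end{thm}

\section{A geometric sufficient condition and two examples}\label{sec:geometric}

By Proposition \ref{prp:weierstrass}, precompactness requires $\ch(N)$ to have \emph{empty interior} in $N$, for each submanifold $N$ of positive codimension. Asking instead for \emph{measure zero} gives a sufficient condition, and this strengthening is only needed when $\dim N\geq2$.

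\begin{thm}[Geometric sufficient condition]\label{thm:geometric}
Let $X_1,\ldots,X_r$ be smooth vector fields. Assume that:
\begin{enumerate}
\item[(i)] there is no characteristic submanifold of dimension $0$ or $1$;
\item[(ii)] $\ch(N)$ has surface measure zero in $N$, for every smooth submanifold $N$ with $2\leq\dim N<n$.
\end{enumerate}
Then $\B$ is precompact.
\end{thm}

It matters that (ii) involves only smooth submanifolds, since for $C^1$ surfaces it fails even in the Heisenberg group \cite{balogh}.

To compare Theorem \ref{thm:geometric} with \cite[Theorem 3]{dallara}, put $Z_0=Z$ and $Z_{k+1}=\ch(Z_k)$. The first assertion of the following lemma goes back to Derridj \cite{derridj}.

\begin{lem}\label{lem:derridj}
Let $N$ be a $C^2$ submanifold of positive codimension, and let $F$ be the set of density points of $\ch(N)$ in $N$. If the $X_j$ are $C^s$ near $N$, their commutators of length at most $s$ are tangent to $N$ on $F$. If they are smooth, then $F\subseteq Z_k$ for every $k$.
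\end{lem}

\begin{proof}
The set $F$ has full measure in $\ch(N)$, so it has density one at each of its points. Hence a $C^1$ function on $N$ that vanishes on $F$ has zero differential on $F$. Let $Y,Y'$ be $C^1$ fields tangent to $N$ on $F$, and let $u\in C^2$ vanish on $N$. Applying the previous remark to $Yu|_N$ and $Y'u|_N$, we get $[Y,Y']u=0$ on $F$. The first assertion follows by induction, and in the smooth case it gives $F\subseteq Z$. The same remark shows that $F\subseteq E$ implies $F\subseteq\ch(E)$, for any set $E$.
\end{proof}

So the hypothesis of \cite[Theorem 3]{dallara}, that some $Z_k$ is empty, implies (i) and (ii). The lemma also shows that (ii) is automatic if $Z$ is small enough. Together with Proposition \ref{prp:weierstrass}, this gives the following.

\begin{cor}\label{cor:surfaces}
Let the $X_j$ be smooth. Assume that $n\leq2$, or that $Z$ has zero two-dimensional Hausdorff measure. Then $\B$ is precompact if and only if there is no characteristic submanifold.
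\end{cor}

\begin{ex}
For $X_1=\partial_x$ and $X_2=g(x)\partial_y$ on $\T^2$, the ball $\B$ is precompact if and only if $\{g=0\}$ has empty interior. This decides both of the wild examples of \cite[Section 3]{dallara}. When $\{g=0\}$ is a Cantor set, no $Z_k$ is empty.
\end{ex}

Higher dimensions behave differently.

\begin{thm}[Sharpness]\label{thm:examples}
For every $n\geq3$, each of the following occurs for some smooth vector fields on an $n$-torus.
\begin{enumerate}
\item[(a)] The fields span the tangent space outside a closed null set and there is no characteristic submanifold, but $\B$ is not precompact.
\item[(b)] The set $Z$ is nowhere dense and supports a probability measure of finite energy, but $\B$ is precompact.
\end{enumerate}
\end{thm}

By (a), the characterization of \cite[Theorem 4]{dallara} is false without definability, and submanifolds cannot replace measures in Theorem \ref{thm:main}. By (b), Theorem \ref{thm:main} is false if $Z$ is merely assumed to have empty interior. For general fields with $n\geq3$ and $m(Z)>0$ we do not obtain a necessary and sufficient condition. In particular, we do not know whether (2) implies (1) in that case.

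Part (b) may be contrasted with the theorem of Christ and Fu \cite{christ_fu} that compactness in the $\overline\partial$-Neumann problem implies property $(P)$ on smooth pseudoconvex Hartogs domains in $\mathbb C^2$. The holonomy there is abelian, while our example depends on commutators in the affine group. A smooth domain in $\mathbb C^3$ with compactness but without $(P)$ was recently obtained, by a different mechanism, in \cite{wyz}.

\section{The o-minimal setting}\label{sec:tame}

Fix an o-minimal structure on the real field \cite{vandendries}. Definable manifolds and vector fields are understood as in \cite[Section 4]{dallara}: there is a finite atlas in which the chart images, the transition maps and the coefficients of the fields are definable.

\begin{thm}[Characterization of precompactness for tame Lipschitz fields]\label{thm:tame}
Let $X_1,\ldots,X_r$ be definable Lipschitz vector fields on a compact definable smooth manifold. Then $\B$ is precompact if and only if there is no characteristic submanifold.
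\end{thm}

No H\"older condition can replace the Lipschitz one. Take a semialgebraic field on the circle that equals $|x|^\alpha\partial_x$ near $x=0$, with $\alpha\in(1/2,1)$ rational, and is $C^1$ and nonzero elsewhere. The origin is a characteristic submanifold. On the other hand, $\B$ is bounded in $H^1$ away from the origin, and by Cauchy--Schwarz its elements satisfy $|f(x)|\leq C|x|^{1/2-\alpha}$ near it. This bound is square-integrable, so $\B$ is precompact.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:geometric}}\label{sec:proof_main}

Call a probability measure $\mu$ on $M$ a \emph{defect measure} if there are $f_k\in C^\infty(M)$ such that
\begin{equation}\label{eq:defect}
\sup_k\E(f_k)<\infty,\qquad f_k\rightharpoonup0\ \text{ in }L^2(M),\qquad f_k^2\,m\to\mu\ \text{ weakly}.
\end{equation}
If $\B$ is not precompact, a defect measure exists. Indeed, some weakly null sequence in the Hilbert space $D$ then has unit $L^2$ norms. It can be taken smooth by the Friedrichs lemma, which holds for Lipschitz fields too \cite{fssc}, and a subsequence satisfies \eqref{eq:defect}.

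Theorems \ref{thm:main}, \ref{thm:geometric} and \ref{thm:tame} all rest on the next lemma. We write $e^{tX}$ for the flow of $X$.

\begin{lem}\label{lem:defect}
Let the $X_j$ be Lipschitz and let $\mu$ be a defect measure.
\begin{enumerate}
\item[(a)] The measure $\mu$ has finite energy.
\item[(b)] For $\mu$-almost every $p$ there is $\delta>0$ such that $e^{tX_j}p\in\supp\mu$ for all $|t|\leq\delta$ and all $j$.
\item[(c)] Let $U$ be an open set on which the $X_j$ are $C^s$, where $1\leq s\leq\infty$. If $\ch(N)$ is null in $N$ for every $C^s$ submanifold $N\subseteq U$ of positive codimension, then $\mu(U)=0$.
\end{enumerate}
\end{lem}

We deduce the two theorems before proving the lemma.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prp:weierstrass} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear when $m(Z)=0$. By Lemma \ref{lem:derridj}, we may apply Lemma \ref{lem:defect}(c) to $U=M\setminus Z$. Thus every defect measure is supported in $Z$, and Lemma \ref{lem:defect}(a) gives $(3)\Rightarrow(1)$.

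It remains to prove $(3)\Leftrightarrow(4)$. Put $G_\varphi=\sum_j(X_j\varphi_j-\varphi_j^2)$. Replacing $\varphi_j$ by $\lambda_j\varphi_j$ and optimizing over $\lambda_j\in\R$, we see that $\mu$ has finite energy if and only if $\sup_\varphi\int G_\varphi\,d\mu<\infty$. Hence $(4)\Rightarrow(3)$. If (4) fails for some $T$, then $Z\neq\emptyset$ and the sets
\[
\{u\in C(Z)\colon\,u\leq G_\varphi\text{ on $Z$ for some }\varphi\},\qquad\{u\in C(Z)\colon\,\min u>T\}
\]
are disjoint. The first is convex because $\varphi\mapsto G_\varphi$ is concave, and the second is open and convex. By Hahn--Banach, a nonzero signed measure $\mu$ on $Z$ separates them and is bounded below on the second. It is therefore positive. Normalizing it to mass one, we get $\int G_\varphi\,d\mu\leq T$ for all $\varphi$, so (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
Suppose that $\mu$ is a defect measure. Let $U$ be the open set where the span of the $X_j$ has dimension at least $\min(2,n)$. A submanifold of $U$ of positive codimension and of dimension at most one has no characteristic points. So (ii) and Lemma \ref{lem:defect}(c) give $\supp\mu\subseteq M\setminus U$.

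Choose $p$ as in Lemma \ref{lem:defect}(b). If all the fields vanish at $p$, then $\{p\}$ is characteristic. If $X_j(p)\neq0$, then $n\geq2$, and a short arc of the trajectory of $X_j$ through $p$ lies in $M\setminus U$. Along this arc all the fields are multiples of $X_j$, so the arc is characteristic. Both cases contradict (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:defect}]
Let $f_k$ be as in \eqref{eq:defect}. For $|t|\leq1$ the maps $e^{tX_j}$ are uniformly bi-Lipschitz, so composition with them is uniformly bounded on $L^2(M)$.

(a) Let $k\to\infty$ in
\[
\Big|\int(X_j\varphi)f_k^2\,dm\Big|=\Big|\int\varphi f_k\,(2X_jf_k+f_k\operatorname{div}X_j)\,dm\Big|\leq C\lVert\varphi f_k\rVert_{L^2}.
\]

(b) Fix $X=X_j$ and $0<\delta\leq1$. Let $V_\delta$ be the open set of $p$ such that $e^{tX}p\notin\supp\mu$ for some $|t|\leq\delta$. Take $\chi\in C_c(V_\delta)$ with $0\leq\chi\leq1$. A partition of unity writes $\chi$ as a finite sum of continuous $\chi_i\geq0$ such that $e^{t_iX}(\supp\chi_i)$ misses $\supp\mu$, for some $|t_i|\leq\delta$. We have
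\[
f_k(p)^2\leq2f_k(e^{t_iX}p)^2+2\delta\int_{-\delta}^\delta|Xf_k(e^{tX}p)|^2\,dt.
\]
Multiply by $\chi_i(p)$, sum over $i$ and integrate. Since $f_k\to0$ in $L^2$ on compact sets disjoint from $\supp\mu$, we obtain $\int\chi\,d\mu\leq C\delta^2$. Thus $\mu(V_\delta)\leq C\delta^2$, and $\bigcap_{\delta>0}V_\delta$ is $\mu$-null.

(c) For a word $w=(j_1,\ldots,j_d)$ in the letters $1,\ldots,r$ and $t\in\R^d$, set
\[
\Phi^w_t=e^{t_dX_{j_d}}\circ\cdots\circ e^{t_1X_{j_1}}.
\]
Fix an open set $V\Subset U$. Let $\epsilon\in(0,1)$ be so small that $\Phi_t^w(\overline V)\subseteq U$ whenever $d\leq n$ and $t\in[0,\epsilon]^d$. For such $t$, integration along the $d$ successive trajectories gives
\begin{equation}\label{eq:flow}
\lVert f_k\circ\Phi^w_t-f_k\rVert_{L^2}^2\leq C\epsilon^2,
\end{equation}
with $C$ independent of $k$ and $\epsilon$.

We claim that \emph{for every $p\in V$, every $d\leq n$ and almost every $t\in(0,\epsilon)^d$, there is a word $w$ of length $d$ such that $\tau\mapsto\Phi^w_\tau(p)$ is an immersion at $t$.} This is trivial for $d=0$. Assume it for some $d<n$, and fix $w$ of length $d$. The set where $\tau\mapsto\Phi_\tau^w(p)$ is an immersion is a countable union of open sets, each mapped diffeomorphically onto a $d$-dimensional $C^s$ submanifold $N\subseteq U$. By hypothesis, for almost every $t$ in such an open set, some $X_j$ is not tangent to $N$ at $q=\Phi_t^w(p)$. A vector field is invariant under its own flow, so the differential of $(\tau,\sigma)\mapsto e^{\sigma X_j}\Phi_\tau^w(p)$ at $(t,\sigma)$ has image
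\[
d(e^{\sigma X_j})_q\big(T_qN+\R X_j(q)\big).
\]
This has dimension $d+1$ for \emph{every} $\sigma\in(0,\epsilon)$, which completes the induction.

For $w$ of length $n$, let $\Omega_w$ be the open set of $(p,t)\in V\times(0,\epsilon)^n$ at which $\partial_t\Phi_t^w(p)$ is invertible. The claim and Fubini's theorem give
\begin{equation}\label{eq:cover}
\epsilon^n\mu(V)\leq\sum_w(\mu\otimes dt)(\Omega_w).
\end{equation}
Take $\chi\in C_c(\Omega_w)$ with $0\leq\chi\leq1$. The map $(p,t)\mapsto(p,\Phi_t^w(p))$ is a local $C^1$ diffeomorphism from $\Omega_w$ to $M\times M$. It therefore pushes $\chi\,dm\,dt$ forward to a measure with a bounded density $\kappa$. Since $f_k\otimes f_k\rightharpoonup0$ in $L^2(M\times M)$,
\[
\iint\chi\,f_k\cdot(f_k\circ\Phi_t^w)\,dm\,dt=\iint\kappa(p,q)f_k(p)f_k(q)\,dm(p)\,dm(q)\longrightarrow0.
\]
Using $a^2\leq(a-b)^2+2ab$ and \eqref{eq:flow}, we conclude that
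\[
\iint\chi\,d\mu\,dt=\lim_{k\to\infty}\iint\chi f_k^2\,dm\,dt\leq C\epsilon^{n+2}.
\]
So each term in \eqref{eq:cover} is at most $C\epsilon^{n+2}$, and $\mu(V)\leq Cr^n\epsilon^2$. Let $\epsilon\to0$ and exhaust $U$.
\end{proof}

\section{Proof of Theorem \ref{thm:tame}}\label{sec:proof_tame}

We use two standard facts \cite{vandendries,dries_miller}. First, for each finite $s$, a definable set can be partitioned into finitely many $C^s$ cells, compatibly with finitely many given definable subsets, so that finitely many given definable functions are $C^s$ on each cell. Second, the frontier $\overline A\setminus A$ of a nonempty definable set $A$ has smaller dimension than $A$.

One implication is Proposition \ref{prp:weierstrass}. For the other, assume that there is no characteristic submanifold and that there is a defect measure $\mu$, with support $S$. We work in a definable chart $\Omega\subseteq\R^n$ that meets $S$.

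Let $\mathcal D_0=0$, and let $\mathcal D_i$ be the span of the commutators of length at most $i$. There is a relatively closed definable set $E_0\subseteq\Omega$ of dimension less than $n$, outside which the fields are $C^{2n+2}$ and $\mathcal D_1,\ldots,\mathcal D_n$ have locally constant rank. Suppose that $\mathcal D_n\neq\R^n$ at a point of $\Omega\setminus E_0$. Counting dimensions, we find $i<n$ with $\mathcal D_i=\mathcal D_{i+1}\neq\R^n$ near that point. Then $[X_j,\mathcal D_i]\subseteq\mathcal D_i$ for all $j$, so $\mathcal D_i$ is involutive by the Jacobi identity. Its Frobenius leaves (points, if $i=0$) are characteristic, which is excluded. Hence $\mathcal D_n=\R^n$ off $E_0$. Lemmas \ref{lem:derridj} and \ref{lem:defect}(c) now give $S\cap\Omega\subseteq E_0$.

Among the pairs consisting of an open set $V\subseteq\Omega$ that meets $S$ and a definable set $E\subseteq\Omega$ that contains $S\cap V$, choose one with $d=\dim E$ minimal. We have just seen that $d<n$. Partition $E$ into $C^1$ cells. The subset of a cell where $X_j$ is tangent to it is definable. After refining the partition, we may thus assume that each $X_j$ is either everywhere or nowhere tangent to each $d$-dimensional cell.

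The cells of dimension less than $d$, together with the frontiers of all cells, form a definable set of dimension less than $d$ (empty if $d=0$). By minimality, some $p_0\in S\cap V$ lies outside it. Then $p_0$ belongs to a $d$-dimensional cell $N$ and has a neighborhood $V'\subseteq V$ with $E\cap V'\subseteq N$. As $\mu(V')>0$, Lemma \ref{lem:defect}(b) provides a point whose trajectories under all the $X_j$ stay for a short time in $S\cap V'\subseteq N$. Each $X_j$ is tangent to $N$ at that point, hence everywhere. So $N$ is characteristic, a contradiction.\qed

\section{Proof of Theorem \ref{thm:examples}}\label{sec:proof_examples}

We construct both examples on $M=\T^2_{x,y}\times(\R/8\mathbb Z)_t$, where $\T=\R/\mathbb Z$. For $n>3$, multiply by $\T^{n-3}$ and add its coordinate fields. The argument for (a) is then unchanged. In (b), the operator associated with $\E$ becomes the tensor sum of two nonnegative operators with discrete spectrum, so precompactness persists.

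\subsection{A perforated torus}
Let $k_0$ be a large integer, and put
\[
J_k=2^{2^k},\quad\ell_k=J_k^{-2},\quad h_k=16J_k^{-1},\quad\tau_k=2^{-J_k^5},\quad L_k=J_k^6.
\]
A \emph{$k$-interval} is an interval $[i\ell_k,(i+1)\ell_k]\subseteq\T$ with $i$ an integer. It is \emph{active} if it lies in the second quarter of a $(k-1)$-interval. For $k\geq k_0$, consider the points $(x,y)$ such that $x$ is an endpoint of the third quarter of an active $k$-interval and $y$ is the midpoint of any $k$-interval. There are at most $2J_k^4$ of them. Let $O_k$ be the union of the open discs of radius $2\tau_k$ centered at these points. Then $O=\bigcup_{k\geq k_0}O_k$ is open and dense. Put $K=\T^2\setminus O$, and choose a smooth $g\geq0$ on $\T^2$ with zero set $K$.

The logarithmic cutoff that equals $1$ on a disc of radius $2\tau_k$ and vanishes outside the concentric disc of radius $\sqrt{2\tau_k}$ has squared $H^1$ norm at most $CJ_k^{-5}$. For the discs of $O_k$ these cutoffs have disjoint supports, so their sum $v_k$ satisfies $\lVert v_k\rVert_{H^1}\leq CJ_k^{-1/2}$. If $k_0$ is large,
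\[
w=\Big(1-\sum_{k\geq k_0}v_k\Big)_+
\]
is a nonzero element of $H^1(\T^2)$ vanishing almost everywhere on $O$.

\subsection{Proof of (a)}
Let $\gamma(t)\geq0$ be smooth and vanish only at $t=0$. Take
\[
X_1=\partial_x,\qquad X_2=\partial_y,\qquad X_3=(g+\gamma)\partial_t.
\]
These fields span outside $K\times\{0\}$. A characteristic submanifold would be a surface inside $K\times\{0\}$, and there is none because $K$ is nowhere dense. The singular measure $w^2dx\,dy\otimes\delta_0$ has finite energy, since $w\in H^1$ and $X_3$ vanishes on its support. Proposition \ref{prp:weierstrass} applies.\qed

\subsection{The vector fields for (b)}
Choose a smooth $\chi_k\colon\T\to[0,1]$ that equals $1$ on the third quarters of the active $k$-intervals, vanishes at distance $\geq\tau_k$ from them, and satisfies $\lVert\chi_k\rVert_{C^s}\leq C_s\tau_k^{-s}$. Fix $0\leq\psi\in C_c^\infty(-1,1)$ with integral one. Let $\psi_{k,i}(y)=\tau_k^{-1}\psi((y-y_i)/\tau_k)$, where $y_i=(i+\frac12)\ell_k$ and $0\leq i<\ell_k^{-1}$. Give the $i$-th $k$-interval the \emph{label} $(q,d)$ determined by
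\[
i\equiv qJ_k+d\pmod{16J_k},\qquad0\leq q<16,\quad0\leq d<J_k,
\]
and put $\alpha_{q,d}=2^{-L_k-dJ_k^q}$, omitting $k$ from the notation. Define
\[
a_k=\chi_k(x)\sum_{i\colon q\geq1}\alpha_{q,d}\,\psi_{k,i}(y),\qquad b_k=\chi_k(x)\sum_{i\colon q=0}\alpha_{q,d}\,\psi_{k,i}(y).
\]
Their $C^s$ norms are at most $C_s2^{-L_k}\tau_k^{-s-1}$, so $a=\sum_{k\geq k_0}a_k$ and $b=\sum_{k\geq k_0}b_k$ are smooth. Note that $\partial_xa_k$ and $\partial_xb_k$ are supported in $O_k$.

Now let $\gamma(t)\geq0$ be smooth with zero set $[-1,1]$, and let $\theta\in C_c^\infty(-3,3)$ equal $1$ on $[-2,2]$. Take
\[
X_1=\partial_x,\qquad X_2=\partial_y+\theta(t)(at+b)\partial_t,\qquad X_3=(g+\gamma)\partial_t.
\]
Then $Z$ is contained in the nowhere dense set $K\times[-1,1]$. The fields $X_3$ and $[X_1,X_2]$ vanish on this set, hence to infinite order at its density points, and these points therefore belong to $Z$. So, for $0\neq\zeta\in C_c^\infty(-1,1)$, the nonzero measure $w^2\zeta(t)^2m$ has finite energy and is supported in $Z$. It remains to prove that $\B$ is precompact.

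\subsection{Reduction to one dyadic frequency}
We work on $\T^2\times\R$, with smooth functions that are Schwartz in $t$. The operators $\partial_t$ and $\Lambda=t\partial_t+\frac12$ are skew-symmetric on $L^2(\R)$. Put $Y=\partial_y+a\Lambda+b\partial_t$ and
\[
Q(f)=\lVert\partial_xf\rVert^2+\lVert Yf\rVert^2+\lVert g\partial_tf\rVert^2+\lVert tf\rVert^2+\lVert f\rVert^2,
\]
with norms in $L^2(\T^2\times\R)$. Say that $f$ has \emph{frequency $2^j$} if its Fourier transform in $t$ is supported in $2^{j-1}\leq|\xi|\leq2^{j+1}$ (in $|\xi|\leq2$, if $j=0$). Since $\Lambda f=\partial_t(tf)-f/2$, such a function satisfies
\begin{equation}\label{eq:bernstein}
\lVert\partial_tf\rVert+\lVert\Lambda f\rVert\leq C2^jQ(f)^{1/2}.
\end{equation}

\begin{lem}\label{lem:frequency}
The infimum $\lambda_j$ of $Q(f)$, over functions of frequency $2^j$ with $\lVert f\rVert=1$, tends to infinity with $j$.
\end{lem}

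Assume the lemma, and suppose that $f_\nu$ is a sequence as in \eqref{eq:defect}. Its defect measure is supported in $Z$, so after a cutoff in $t$ we may assume that the $f_\nu$ are supported in $|t|<2$. On $\T^2\times\R$ we then have $\lVert f_\nu\rVert\to1$, $f_\nu\rightharpoonup0$ and $Q(f_\nu)\leq C$.

Choose smooth, real, even functions $\beta_j(\xi)$, $j\geq0$, with the above supports, such that $\sum_j\beta_j^2=1$ and $(1+|\xi|)|\beta_j'|\leq C$. Let $\Delta_j$ be the corresponding Fourier multipliers in $t$. Up to constant factors, $[\Lambda,\Delta_j]$ and $[t,\Delta_j]$ have multipliers $\xi\beta_j'$ and $\beta_j'$. Hence $\sum_jQ(\Delta_jf)\leq CQ(f)$, and
\[
\sum_{j>j_0}\lVert\Delta_jf_\nu\rVert^2\leq\frac C{\inf_{j>j_0}\lambda_j}
\]
is small for large $j_0$, uniformly in $\nu$. For fixed $j$, the sequence $\Delta_jf_\nu$ is bounded in $H^1$ by \eqref{eq:bernstein}, and $t\Delta_jf_\nu$ is bounded in $L^2$. By Rellich's theorem, $\Delta_jf_\nu\to0$ in $L^2$. Thus $\lVert f_\nu\rVert\to0$, a contradiction. This reduces (b) to the lemma.

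\subsection{Proof of Lemma \ref{lem:frequency}}
Suppose that, along a sequence $j\to\infty$, there are $f=f_j$ of frequency $2^j$ with $\lVert f\rVert=1$ and $Q(f)\leq C$. We regard $f$ as a function on $\T^2$ with values in $L^2(\R)$, whose norm we denote by $|\cdot|$. By skew-symmetry, the functions $\phi_j=|f_j|$ are bounded in $H^1(\T^2)$. Passing to a subsequence, $\phi_j\to\phi$ in $L^2(\T^2)$, with $\int\phi^2=1$. Since $\int g^2\phi_j^2\leq C4^{-j}$, we have $\phi=0$ on $O$.

Define $k=k(j)$ by $16L_k\leq j<16L_{k+1}$, and abbreviate $J=J_k$, $\ell=\ell_k$, $h=h_k$. Let
\[
\widetilde Y=\partial_y+\sum_{k_0\leq k'\leq k+1}(a_{k'}\Lambda+b_{k'}\partial_t).
\]
The omitted coefficients are $O(2^{-L_{k+2}/2})$, and $L_{k+2}=L_{k+1}^2$. So \eqref{eq:bernstein} gives $\lVert\widetilde Yf\rVert\leq C$.

Consider the rectangles $R=I\times I'$, where $I$ is an active $k$-interval and $I'=[ih,(i+1)h]$ for an integer $i$. Each label occurs exactly once among the $k$-intervals in $I'$. Call $R$ \emph{good} if it misses $O_{k'}$ for all $k'<k$. We claim that, for large $j$, \emph{every good rectangle satisfies}
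\begin{equation}\label{eq:rectangle}
\int_R|f|^2\leq Ch^2\int_R\left(|\partial_xf|^2+|\widetilde Yf|^2\right).
\end{equation}

The claim implies the lemma. Indeed, it shows that the integral of $\phi_j^2$, and hence that of $\phi^2$, over the union of the good rectangles tends to zero. A rectangle that is neither good nor contained in $O$ meets the boundary of one of the discs of some $O_{k'}$ with $k'<k$. Such a circle meets at most $C(1+\tau_{k'}/\ell)$ rectangles. Since $J_{k-1}^4=\ell^{-1}$, these rectangles have total area at most
\[
Ch\sum_{k'<k}J_{k'}^4(\ell+\tau_{k'})\leq Ch.
\]
If $\Sigma_k$ is the union of all the rectangles, it follows that $\int_{\Sigma_k}\phi^2\to0$. But the indicator function of $\Sigma_k$ tends weak-$*$ to $1/4$, which contradicts $\int\phi^2=1$.

We turn to \eqref{eq:rectangle}. An affine map $\sigma(t)=\rho t+s$ with $\rho>0$ acts unitarily on $L^2(\R)$ by $\pi(\sigma)v=\rho^{-1/2}v\circ\sigma^{-1}$, and
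\begin{equation}\label{eq:conjugation}
\pi(\sigma)^{-1}\partial_t\,\pi(\sigma)=\rho^{-1}\partial_t,\qquad\pi(\sigma)^{-1}\Lambda\,\pi(\sigma)=\Lambda+\rho^{-1}s\,\partial_t.
\end{equation}
The solution operators of an equation $v'+(c_1(y)\Lambda+c_2(y)\partial_t)v=0$ are of the form $\pi(\sigma)$, where $\sigma$ is the flow of $dt/dy=c_1(y)t+c_2(y)$.

Let $R$ be good, and let $I_1,I_3$ be the first and third quarters of $I$. On $R$, the operator $B=\sum_{k'<k}(a_{k'}\Lambda+b_{k'}\partial_t)$ depends only on $y$. The function $\chi_{k+1}$ vanishes on $I_1\cup I_3$, by the definition of active intervals. Therefore
\[
\widetilde Y=\partial_y+B(y)\ \text{ on }I_1\times I',\qquad\widetilde Y=\partial_y+B(y)+A(y)\ \text{ on }I_3\times I',
\]
where $A(y)$ is the value of $a_k\Lambda+b_k\partial_t$ for $x\in I_3$. Let $W(y)$ solve $W'+BW=0$, starting from the identity at the lower endpoint of $I'$. The coefficients of $B$ are uniformly bounded, so $W(y)$ comes from an affine map of slope $1+O(h)$. Put
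\[
u(y)=W(y)^{-1}\fint_{I_1}f\,dx,\qquad v(y)=W(y)^{-1}\fint_{I_3}f\,dx,
\]
and $\mathcal E=\ell^{-1}\int_R(|\partial_xf|^2+|\widetilde Yf|^2)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:one_dimensional}
\int_{I'}\left(|u'|^2+|v'+W^{-1}AWv|^2+\ell^{-2}|u-v|^2\right)dy\leq C\mathcal E.
\end{equation}

Let $\pi(\sigma_{q,d})$ be the solution operator of $v'+W^{-1}AWv=0$ across the $k$-interval in $I'$ labelled $(q,d)$. By \eqref{eq:conjugation}, $\sigma_{0,d}$ is a translation by $(1+O(h))\alpha_{0,d}$, while for $q\geq1$ the slope of $\sigma_{q,d}$ is exactly $\exp(\alpha_{q,d})$. The operator $A$ vanishes on the first and last quarters of this $k$-interval. By \eqref{eq:one_dimensional}, these quarters contain points $y^-$ and $y^+$ at which $|u-v|^2\leq C\ell\mathcal E$. Duhamel's formula and \eqref{eq:one_dimensional} give
\[
|v(y^+)-\pi(\sigma_{q,d})v(y^-)|^2\leq C\ell\mathcal E.
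\]
Also, $|u(y)-u(y')|^2\leq Ch\mathcal E$ for all $y,y'\in I'$. Combining these bounds, we get
\begin{equation}\label{eq:invariance}
|\pi(\sigma_{q,d})u(y)-u(y)|^2\leq Ch\mathcal E\qquad\forall y\in I',\ \forall(q,d).
\end{equation}

Since $0\leq j-16L_k<16J^{12}\leq J^{16}$, we can write $j-16L_k=\sum_{q=0}^{15}d_qJ^q$ with digits $0\leq d_q<J$. Then $\prod_q\alpha_{q,d_q}=2^{-j}$. The group commutator of an affine map of slope $\rho$ with the translation by $s$ is the translation by $(\rho-1)s$. Starting from $\sigma_{0,d_0}$ and taking commutators with $\sigma_{1,d_1},\ldots,\sigma_{15,d_{15}}$ in turn, we obtain the translation $\sigma_*$ by
\[
\delta=(1+O(h))\,\alpha_{0,d_0}\prod_{q=1}^{15}\big(\exp(\alpha_{q,d_q})-1\big)=(1+o(1))\,2^{-j}.
\]
It is a word of absolutely bounded length in the $\sigma_{q,d}^{\pm1}$. As $\pi$ is unitary, \eqref{eq:invariance} holds for $\sigma_*$ too, with a larger constant.

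For large $j$ we have $1/4\leq\delta|\xi|\leq4$ on the Fourier support of $u(y)$, so $|e^{i\delta\xi}-1|$ is bounded below there. By Plancherel's theorem, $|u(y)|^2\leq Ch\mathcal E$. Finally, on $R$,
\[
|f(x,y)|^2\leq2|u(y)|^2+2\ell\int_I|\partial_xf(x',y)|^2\,dx'.
\]
Integrating gives $\int_R|f|^2\leq C\ell h^2\mathcal E+2\ell^3\mathcal E\leq C\ell h^2\mathcal E$, which is \eqref{eq:rectangle}.\qed

\appendix

\section{Proof of Proposition \ref{prp:weierstrass}}\label{sec:weierstrass}

Let $\mu$ be a characteristic measure. Choose a smooth cutoff $\zeta$ in a chart such that $\nu=\zeta^2\mu\neq0$. Applying \eqref{eq:finite_energy} to $\zeta^2\varphi$ shows that $\nu$ has finite energy. So there are $h_j\in L^2(\nu)$ with $\int X_j\varphi\,d\nu=\int\varphi h_j\,d\nu$ for all smooth $\varphi$.

Take $\eta\in C_c^\infty(\R^n)$ with $\int\eta^2=1$, let $\eta_\epsilon(x)=\epsilon^{-n/2}\eta(x/\epsilon)$, and define
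\[
f_\epsilon(x)=\Big(\int\eta_\epsilon(x-y)^2\,d\nu(y)\Big)^{1/2}.
\]
For small $\epsilon$ these are Lipschitz functions supported in the chart, and $f_\epsilon^2\,dx\to\nu$ weakly. With $\eta_\epsilon$ and its gradient evaluated at $x-y$,
\[
X_j(f_\epsilon^2)(x)=\int\eta_\epsilon\,\Big(2\big(X_j(x)-X_j(y)\big)\cdot\nabla\eta_\epsilon-h_j(y)\eta_\epsilon\Big)\,d\nu(y).
\]
By Cauchy--Schwarz and the Lipschitz bound on $X_j$,
\[
|X_jf_\epsilon(x)|^2\leq C\int\left(|x-y|^2|\nabla\eta_\epsilon|^2+h_j(y)^2\eta_\epsilon^2\right)d\nu(y)
\]
where $f_\epsilon>0$. Moreover $X_jf_\epsilon=0$ almost everywhere on $\{f_\epsilon=0\}$. The $dx$-integral of the right-hand side is finite and independent of $\epsilon$, so $f_\epsilon$ is bounded in $D$. If a sequence with $\epsilon\to0$ converged in $L^2$, then $\nu$ would be absolutely continuous. Hence $\B$ is not precompact.

Now let $N$ be a $C^1$ characteristic submanifold of codimension $c$. Work in a small coordinate ball around a point of $N$, and let $\rho$ be the Euclidean distance to $N$. For almost every $x$ we have $\nabla\rho(x)=(x-y)/|x-y|$, where $y\in N$ is a nearest point. This vector is orthogonal to $X_j(y)$, so $|X_j\rho|\leq C\rho$. Let $\zeta$ be a cutoff in the ball, equal to $1$ near its center. The tube $\{\rho<\epsilon\}$ locally has volume comparable to $\epsilon^c$. Hence the functions $\epsilon^{-c/2}\zeta\,(1-\rho/\epsilon)_+$ are bounded in $D$ and have $L^2$ norms bounded below. They tend to zero almost everywhere, so $\B$ is not precompact.\qed

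\section{Global hypoellipticity of sum-of-squares operators}\label{sec:hypo}

Let the $X_j$ be smooth, and let $P=\sum_jX_j^\dagger X_j$, with formal adjoints taken with respect to $dm$. We use the theorem of Kohn and Nirenberg \cite[Theorem 3]{kohn_nirenberg} in the form recalled in \cite[Appendix B]{dallara}: if $\B$ is precompact, $u\in D$ and $Pu\in C^\infty(M)$, then $u\in C^\infty(M)$. At the end of \cite{dallara} it is suggested that, when some $Z_k$ is empty, this should hold for all distributions $u$. On a compact manifold a standard duality argument confirms it, under our weaker hypotheses.

\begin{cor}
Suppose that $\B$ is precompact, as is the case under the hypotheses of Theorem \ref{thm:geometric} or under condition (3) of Theorem \ref{thm:main}. Then every $u\in\mathcal D'(M)$ with $Pu\in C^\infty(M)$ is smooth.
\end{cor}

\begin{proof}
The self-adjoint operator associated with $\E$ has compact resolvent. By the Kohn--Nirenberg theorem, its finite-dimensional kernel $\mathcal N$ consists of smooth functions, and $P(C^\infty)=C^\infty\cap\mathcal N^\perp$. The smooth function $Pu$ is orthogonal to $\mathcal N$, so $Pu=Pv$ for some smooth $v$. The distribution $u-v$ then annihilates $C^\infty\cap\mathcal N^\perp$, and therefore belongs to $\mathcal N$.
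\end{proof}

\end{document}
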